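\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\kpl}{\mathrm{kpl}}

\begin{document}

\title{Log flat torsors, isogenies\\ and N\'eron models of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillibert proved that the fibres of an isogeny of abelian varieties extend to log flat torsors when the Cartier dual of its kernel extends to a finite flat subgroup of the N\'eron model. We determine exactly when the fibres extend over all finite separable extensions of the ground field, with no restriction on the reduction or on the residue fields, and over a regular base of any dimension. The condition is expressed by N\'eron models of Jacobians. For tamely ramified abelian varieties and for Jacobians, it says that the finite flat group maps to the N\'eron model. In general it is strictly weaker, as we show by an example over $\Q$ for each prime $p$.
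\end{abstract}

\section{Introduction}

The question behind this article is to decide for which isogenies of abelian varieties all the fibres are tame, in the sense that they extend to torsors for Kato's Kummer log flat topology. Over a Dedekind base, Gillibert \cite[Th\'eor\`eme 1.1]{Gi} gave a sufficient condition in terms of the N\'eron model. We replace it by a necessary and sufficient one (Theorem \ref{main}).

The natural guess is that the N\'eron model already gives the right condition. This is true when the abelian variety is tamely ramified, and also when it is a Jacobian. It is false in general (Theorem \ref{neron}).

\subsection{Extension of torsors}

All finite flat group schemes in this article are commutative. Let $H$ be such a group over a discrete valuation ring $O$. We call an $H$-torsor over the fraction field \emph{classical} at $O$ if it extends to an fppf torsor over the strict henselization of $O$. We call it \emph{logarithmic} at $O$ if it extends there to a Kummer log flat torsor, for the canonical log structure.

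When $H$ is of multiplicative type, every torsor is logarithmic \cite[Proposition 3.9]{Gi}. This has been generalized to linearly reductive groups by Gillibert and Zhao \cite{GZ}, and then to log regular bases by Mehidi \cite{Me3}. When $H$ is \'etale, logarithmic means tamely ramified, and it is known from work of Wiesend and of Kerz and Schmidt \cite{KS} that tameness can be tested on curves. Our main tool is a test of the same kind for an arbitrary $H$ (Theorem \ref{test}).

Consider next a pointed torsor over a smooth projective curve. It corresponds to a homomorphism from a finite group to the Jacobian. Mehidi \cite{Me1} showed that, if this homomorphism extends to the N\'eron model, then the torsor extends to a log flat torsor on a regular model of the curve. She raised the question of the converse and settled it for semistable curves \cite[Corollary 3.4]{Me2}; see \cite{MP} for families of nodal curves. We shall need the converse for all curves, and prove it in Proposition \ref{curves}.

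\subsection{Abelian varieties and isogenies}
\label{setting}

Let $S$ be a connected regular noetherian scheme with function field $K$. Let $D$ be a divisor with normal crossings on $S$, let $U$ be its complement, and let $\Sigma$ be the set of generic points of $D$. We give $S$ the log structure defined by $U$.

Let $A$ be an abelian scheme over $U$ and $A^t$ its dual; the same letters denote their generic fibres. Let $G$ be a finite flat $S$-group scheme with Cartier dual $G^D$, and let $\iota:G_U\to A$ be any homomorphism. For a $U$-scheme $T$, pulling back extensions along $\iota$ defines
$$
\Delta_\iota:A^t(T)=\Ext^1_T(A,\gm)\longrightarrow \Ext^1_T(G,\gm)=H^1_{\fppf}(T,G^D).
$$
If $\iota$ is a closed immersion, this is, up to sign, the coboundary of the isogeny $(A/G_U)^t\to A^t$.

Let $B$ be an abelian variety over $K$ and $s\in\Sigma$. A homomorphism $G_K\to B$ is \emph{integral at $s$} if it extends to a morphism from $G\otimes\mathcal{O}_{S,s}$ to the N\'eron model of $B$ over $\mathcal{O}_{S,s}$. It is \emph{integral} if this holds for all $s\in\Sigma$. We write $\Phi_s(B)$ for the group of geometric components of that model. By a \emph{Jacobian} we always mean the Jacobian of a smooth projective geometrically connected curve with a rational point.

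\begin{thm}
\label{main}
\begin{enumerate}
\item[$(i)$] The following conditions are equivalent.
\begin{enumerate}
\item[$(a)$] For every finite separable extension $K'/K$ and every $y\in A^t(K')$, the torsor $\Delta_\iota(y)$ is logarithmic at all places of $K'$ above $\Sigma$.
\item[$(b)$] The map $\Delta_\iota$ lifts to a homomorphism
$$
\Delta:A^t(X_U)\longrightarrow H^1_{\kpl}(X,G^D)
$$
for every connected regular scheme $X$, flat and essentially of finite type over $S$, whose function field is separable over $K$ and for which $X\setminus X_U$ is a divisor with normal crossings.
\item[$(c)$] For every $K$-homomorphism $h$ from $A$ to a Jacobian, $h\circ\iota$ is integral.
\end{enumerate}
\item[$(ii)$] Assume these conditions. There is a homomorphism $h:A\to B$ of abelian varieties over $K$ such that $h\circ\iota$ is integral and the maps $\Phi_s(B^t)\to\Phi_s(A^t)$ are surjective. Choose any such $h$, and let $y\in A^t(U)$. Then $\Delta(y)$ lies in $H^1_{\fppf}(S,G^D)$ if and only if, for every $s\in\Sigma$, some (equivalently, every) lift to $\Phi_s(B^t)$ of the class of $y$ is orthogonal to the image of $G$ in $\Phi_s(B)$ under the monodromy pairing.
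\item[$(iii)$] Given $n\geq1$, there is a closed immersion $h:A\to J$ into a finite product of Jacobians such that, for all pairs $(G,\iota)$ with $G$ killed by $n$, the conditions of $(i)$ hold if and only if $h\circ\iota$ is integral. If $K$ has characteristic $0$, a single $h$ serves for all $n$.
\end{enumerate}
\end{thm}

If $\iota$ is integral, then $(c)$ holds and we may take $h=\mathrm{id}$ in $(ii)$. For $S$ of dimension one and $G$ a subgroup of the N\'eron model, we thus recover Gillibert's theorem, which is itself an ingredient of the proof.

For a Dedekind scheme $S$ with $K$ of characteristic $0$, part $(iii)$ can be read as follows. Let $\A^\natural$ be the schematic closure of $A$ in the N\'eron model of $J$. It is a flat separated group scheme of finite type, independent of $G$, and \emph{the torsors $\Delta_\iota(y)$ are logarithmic over all finite extensions of $K$ if and only if $\iota$ extends to a morphism $G\to\A^\natural$}. The next theorem examines whether the N\'eron model of $A$ can take the place of $\A^\natural$.

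\begin{thm}
\label{neron}
\begin{enumerate}
\item[$(i)$] Assume the conditions of Theorem \ref{main}, and let $s\in\Sigma$ have residue characteristic exponent $p$. Then $\iota$ is integral at $s$ in each of the following cases:
\begin{enumerate}
\item[$(1)$] $A$ becomes semistable over an extension tamely ramified at $s$, as is always the case if $p>2\dim A+1$;
\item[$(2)$] some isogeny $A\to A$ of degree prime to $p$ factors through a product of Jacobians, as is the case for Jacobians and in particular for elliptic curves.
\end{enumerate}
\item[$(ii)$] For every prime $p$, there is an example with $S=\Spec\Z$, $G=\mu_p$ and $\iota$ a closed immersion, in which the conditions of Theorem \ref{main} hold but $\iota$ is not integral at $p$. If $p$ is odd, the closure of $\iota(\mu_p)$ in the N\'eron model is not even finite.
\end{enumerate}
\end{thm}

For semistable abelian varieties, the log abelian varieties of Kajiwara, Kato and Nakayama \cite{KKN} offer another approach: Zhao \cite{Z1} extends every finite subgroup to a log finite flat group. Our criterion applies to a natural class of log finite groups, again without any assumption on the reduction (Proposition \ref{loggroups}).

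\subsection{Galois structures}

Gillibert's homomorphism $\pi^{\log}$ and his map $cl$, which measure the logarithmic and the classical Galois structure of a log flat torsor \cite[\S4.2, \S4.4]{Gi}, are defined over our base $S$. Composing them with $\Delta$ extends \cite[Th\'eor\`eme 1.2]{Gi}.

\begin{cor}
Under condition $(c)$, the class-invariant homomorphism $\psi^{\log}:A^t(U)\to H^1_{\kpl}(G,\gm)$ and the map $\psi^{cl}:A^t(U)\to\Pic(G)$ are defined on all of $A^t(U)$.
\end{cor}

The article is organized as follows. Section \ref{two} collects the facts on log flat torsors that we use and reduces extension problems to codimension one. Section \ref{three} shows that a torsor is logarithmic as soon as its restrictions to integral points are. Section \ref{four} applies this to abelian varieties and proves Theorems \ref{main} and \ref{neron}.

\section{Log schemes and torsors}
\label{two}

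\subsection{Definitions and notation}

We follow the conventions of \cite[\S2]{Gi}. Log schemes are fine and saturated, and the subscript $\kpl$ refers to the Kummer log flat topology. A group scheme over a log scheme carries the inverse image log structure. A \emph{log finite group} is an abelian sheaf which, locally for this topology, is a finite flat group scheme. The definition of a logarithmic torsor makes sense for these groups. Being classical and being logarithmic are both preserved by extensions of discrete valuation rings.

We use the isomorphism $H^1_{\fppf}(T,G^D)=\Ext^1_T(G,\gm)$ of \cite{Wa}. Through it, a $G^D$-torsor over $T$ gives a line bundle on $G_T$, trivial along the unit section. Over a strictly henselian local ring, fppf cohomology vanishes in degrees $\geq1$ for smooth commutative groups and in degrees $\geq2$ for finite flat groups. Over such a ring, $G^0$ denotes the identity component of $G$, and $\pi_0(G)=G/G^0$.

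In local statements, $R$ is a discrete valuation ring with fraction field $K$, uniformizer $\pi$ and residue field $k$.

\subsection{Comparison with classical cohomology}

For $X$ locally noetherian, Kato's theorem \cite[Theorem 4.1]{Ka} gives a functorial exact sequence
\begin{equation}
\label{residue}
0\to H^1_{\fppf}(X,G^D)\to H^1_{\kpl}(X,G^D)\xrightarrow{\ \nu\ }
H^0\bigl(X,\varinjlim_n\underline{\Hom}(G,\Z/n\Z)\otimes\overline{M}_X^{\rm gp}\bigr).
\end{equation}
Suppose that $R$ is strictly henselian, that $G$ is defined over $R$, and that $X$ is smooth over $R$, with the inverse image log structure. The last term is then the group of locally constant functions $X_k\to\Hom(\pi_0(G),\Q/\Z)$.

\begin{lem}
\label{local}
Let $R$ be strictly henselian, and let $0\to M\to H\to H'\to0$ be an exact sequence of log finite groups over $R$, where $M$ is a diagonalizable group scheme. An $H$-torsor over $K$ is logarithmic if and only if the induced $H'$-torsor is.

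In particular, for a finite flat group scheme $G$, a $G^D$-torsor is logarithmic if and only if the induced $(G^0)^D$-torsor is classical.
\end{lem}

\begin{proof}
Let $\varepsilon$ be the morphism from the Kummer log flat site to the fppf site. Then $R^1\varepsilon_*\gm=\Q/\Z\otimes\overline{M}^{\rm gp}$ by Kato's theorem. Zhao \cite{Z2} proved that $R^2\varepsilon_*\gm=0$ when the log structure has rank at most one. Hence $H^1_{\kpl}(R,\gm)=\Q/\Z$ and $H^2_{\kpl}(R,\gm)=0$, and the Kummer sequence gives $H^2_{\kpl}(R,M)=0$.

So if the image of $P\in H^1(K,H)$ is logarithmic, we can subtract a logarithmic class from $P$ to make this image zero. Then $P$ comes from $H^1(K,M)$, which equals $H^1_{\kpl}(R,M)$ by \cite[Proposition 3.9]{Gi}. The converse is clear. For the last assertion, take $M=\pi_0(G)^D$ and apply \eqref{residue} to $G^0$.
\end{proof}

\subsection{Restriction and extension}

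Let $X$ be a regular noetherian scheme, $V$ a dense open subset and $H$ a finite flat group scheme over $X$. A section over $V$ of a finite $X$-scheme extends uniquely to $X$, so restriction of fppf $H$-torsors to $V$ is fully faithful. This allows one to descend extensions from strict henselizations and to glue them. Together with the purity theorem for finite flat torsors (\cite[Lemme 2]{MB}; see also \cite[\S7.1]{CS}), it gives the following statement.

\begin{prop}
\label{purity}
An $H$-torsor over $V$ which is classical at all points of $X\setminus V$ of codimension one in $X$ extends uniquely to an fppf torsor over $X$.
\end{prop}

The logarithmic analogue follows by the usual passage to root covers; compare \cite{GZ,Me3}.

\begin{prop}
\label{logext}
Suppose that $X\setminus V$ is a divisor with normal crossings, and let $H$ be a log finite group over $X$. Restriction of log flat $H$-torsors from $X$ to $V$ is fully faithful. A torsor $P$ over $V$ extends to $X$ if and only if it is logarithmic at each generic point $\xi$ of $X\setminus V$.
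\end{prop}

\begin{proof}
The first assertion is \'etale local, and so is the second once the first is known. We may thus work near a point $x$, with $X$ affine and the divisor given by $t_1\cdots t_r=0$, where the $t_i$ belong to a regular system of parameters at $x$. Put $X_n=X[t_1^{1/n},\dots,t_r^{1/n}]$. This is a log flat $\mu_n^r$-torsor over $X$, so its self-products over $X$ have underlying schemes finite and flat over $X$.

Every Kummer log flat covering of a quasi-compact strict $X$-scheme $T$ is refined by an fppf covering of $T\times_XX_n$, for $n$ sufficiently divisible \cite[Proposition 2.7]{Ka}. We can therefore choose $n$ so that $H$ becomes a group scheme over $X_n$, and so that finitely many given torsors, over $X$ or over the $\mathcal{O}^{\rm sh}_{X,\xi}$, become fppf torsors. The constructions below involve only finitely presented schemes. We may carry them out over $\mathcal{O}_{X,x}$, where $X_n$ is regular, and then spread them out.

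An isomorphism over $V$ between two log flat torsors extends uniquely over $X_n$. It descends, because $Y_V$ is schematically dense in $Y=X_n\times_XX_n$. This proves full faithfulness.

Suppose that $P$ extends to a log flat torsor $P_\xi$ over each $\mathcal{O}^{\rm sh}_{X,\xi}$. By Proposition \ref{purity}, its pull-back extends to an fppf torsor $Q$ on $X_n$, and $Q$ agrees with the pull-back of $P_\xi$ over $\mathcal{O}^{\rm sh}_{X,\xi}$. The descent datum given by $P$ is a section over $Y_V$ of the finite $Y$-scheme $\mathrm{Isom}(p_1^*Q,p_2^*Q)$. It extends over each $\mathcal{O}^{\rm sh}_{X,\xi}$. Since $Y$ is finite and flat over the normal scheme $X$, it extends to $Y$. The cocycle condition holds by density, and $Q$ descends to an extension of $P$. The converse is clear.
\end{proof}

\section{Torsors and integral points}
\label{three}

In the first two paragraphs, $O$ is a strictly henselian discrete valuation ring with fraction field $F$, valuation $v$ and uniformizer $t$.

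\subsection{D\'evissage}

\begin{lem}
\label{devissage}
Let $H$ be a finite flat group scheme over $O$.
\begin{enumerate}
\item[$(1)$] Let $H'\subseteq H$ be a closed flat subgroup. An $H'$-torsor over $F$ is classical if the induced $H$-torsor is.
\item[$(2)$] An $H$-torsor over $F$ is classical if it becomes so over a finite separable extension $F_1$ of degree prime to the order of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Put $H''=H/H'$, and let $P\in H^1(O,H)$ extend the image of $P'\in H^1(F,H')$. The image of $P$ in $H^1(O,H'')$ is generically trivial, hence trivial. So $P$ comes from some $Q\in H^1(O,H')$. Then $P'-Q$ is the coboundary of an element of $H''(F)=H''(O)$, and is classical.

$(2)$ The valuation ring $O_1$ of $F_1$ is finite and free over $O$. The norm of line bundles gives a map $\Ext^1_{O_1}(H^D,\gm)\to\Ext^1_O(H^D,\gm)$. It is compatible with passage to $F$, and its composite with restriction is multiplication by $[F_1:F]$. Thus $[F_1:F]$ times the given class is classical, and so is the class itself.
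\end{proof}

\subsection{Groups of order $p$}
\label{orderp}

Let $R$ be strictly henselian of residue characteristic $p>0$, and suppose that $O$ dominates $R$. For $\lambda\in R$, let $\mathcal{G}^{(\lambda)}$ be the smooth group $\Spec R[T,(1+\lambda T)^{-1}]$ with law $T+T'+\lambda TT'$.

Let $H$ be a finite flat $R$-group with unipotent special fibre. Assume that $H_K\simeq\mu_p$, or that $K$ has characteristic $p$ and $H_K$ is isomorphic to $\Z/p\Z$ or $\alpha_p$. The classification of these groups \cite{OT,WW} provides an exact sequence
$$
0\longrightarrow H\longrightarrow\mathcal{G}^{(\lambda)}\xrightarrow{\ \psi\ }\mathcal{G}^{(\lambda^p)}\longrightarrow0,\qquad \lambda\in\pi R.
$$
In the first case $\lambda\neq0$, $\lambda^{p-1}$ divides $p$, and $\psi(T)=((1+\lambda T)^p-1)/\lambda^p$. In the other cases $\lambda=0$ and $\psi(T)=T^p-aT$ with $a\in R$. In every case $\psi\in R[T]$ is monic of degree $p$, and $1+\lambda^p\psi(T)=(1+\lambda T)^p$.

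Each class in $H^1(F,H)$ is therefore the coboundary $[f]$ of some $f\in F$ with $1+\lambda^pf\neq0$. The classical classes are the $[f]$ with $f\in O$. If $1+\lambda g\neq0$, then
\begin{equation}
\label{change}
[f]=[f'],\qquad\text{where}\quad f'=\frac{f-\psi(g)}{(1+\lambda g)^p}.
\end{equation}
As in Artin--Schreier and Kummer theory, we call $f$ \emph{reduced} if $m=-v(f)$ is positive and either $p\nmid m$, or the residue of $t^mf$ is not a $p$-th power.

\begin{lem}
\label{reduced}
If $f$ is reduced, then $[f]$ is not classical. Conversely, a class which is not classical has a reduced representative $f$ such that, if $p\mid v(f)$, then $1+\lambda^pf$ is a unit of $O$.
\end{lem}

\begin{proof}
If $[f]$ is classical, then $f=f_0+\psi(g)(1+\lambda^pf_0)$ with $f_0\in O$ and $g\in F$. The factor $1+\lambda^pf_0$ is congruent to $1$ modulo $t$. So if $f$ has a pole, its leading term is that of $g^p$, and $f$ is not reduced.

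Now let $[f]$ be non-classical, and put $u=1+\lambda^pf$. If $\lambda\neq0$, we may multiply $u$ by any nonzero $p$-th power. If moreover $p\nmid v(u)$, we arrange that $v(u)<0$, and then $f$ is reduced.

In all other cases there are representatives for which $u$ is a unit. Choose one with $m=-v(f)$ minimal; then $m>0$. If $f$ were not reduced, there would be $g$ of valuation $-m/p$ with $v(f-\psi(g))>-m$. Since $\lambda^pf\in O$, the element
\begin{equation}
\label{unit}
(1+\lambda g)^p=u-\lambda^p(f-\psi(g))
\end{equation}
would be a unit. Then $f'$ would have a smaller pole, with $1+\lambda^pf'=u/(1+\lambda g)^p$ a unit. This contradicts minimality.
\end{proof}

\subsection{The pointwise criterion}

\begin{lem}
\label{transversal}
Let $X$ be an integral scheme, flat and of finite type over $R$, with smooth generic fibre. Let $z$ be a closed point of $X_k$ at which $X$ is regular, and let $t,e_1,\dots,e_d$ be a regular system of parameters at $z$ such that $t$ defines $(X_k)_{\rm red}$. After changing the $e_i$ by elements of $\mathfrak{m}_z^2$, the discrete valuation ring $\mathcal{O}_{X,z}/(e_1,\dots,e_d)$ has a fraction field which is finite and separable over $K$.
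\end{lem}

\begin{proof}
We have $d=\dim X_K$, and we may assume that $X$ is affine and that the $e_i$ are defined on $X$. Choose functions $g_i$ on $X$ with $dg_1\wedge\dots\wedge dg_d\neq0$ on $X_K$. The form $\bigwedge_i d(e_i+ag_i)$ is a nonzero polynomial in $a$. Replacing $e_i$ by $e_i+ag_i$ for a suitable $a\in\pi^2R$, we may assume that $e:X_K\to\mathbb{A}^d_K$ is generically \'etale. It is then \'etale above a dense open subset of $\mathbb{A}^d_K$. This subset contains a point $b\in(\pi^2R)^d$, and we replace $e$ by $e-b$.
\end{proof}

\begin{thm}
\label{test}
Let $X$ be flat and of finite type over $R$, with smooth generic fibre. Let $H$ be a finite flat $R$-group scheme and $P$ an $H$-torsor over $X_K$. Assume that $x^*P$ is logarithmic at $R'$ for every $x\in X(R')$, whenever $R'$ is a valuation ring dominating $R$ whose fraction field is finite and separable over $K$. Then $P$ is logarithmic at every point $\xi\in X_k$ whose local ring is a discrete valuation ring.
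\end{thm}

\begin{proof}
The hypothesis is preserved by pull-back along any morphism $X'\to X$, by finite separable extension of $K$, and, by a limit argument, by strict henselization of $R$. We assume that $R$ is strictly henselian. After shrinking $X$ around $\xi$, the reduced special fibre is a regular Cartier divisor, so that $X$ is regular.

By Lemma \ref{local} we may assume that $H^D$ is connected. Then logarithmic means classical, and $H_k$ is unipotent. We may also assume that $k$ has characteristic $p>0$, since otherwise $H=0$. Put $O=\mathcal{O}^{\rm sh}_{X,\xi}$, with fraction field $F$. Any torsor over $O$, or over $F$, is defined over $X'$, or over $X'_K$, for some \'etale neighbourhood $X'$ of $\xi$.

\emph{Step 1: splitting the composition factors.} Choose a finite Galois extension of $K$ which contains the $p$-th roots of unity and splits the \'etale and multiplicative composition factors of $H_K$. Let $K_1$ be the fixed field of a Sylow $p$-subgroup of its Galois group, and $R_1$ its valuation ring. The composition factors of $H_{K_1}$ are isomorphic to $\mu_p$ in characteristic $0$, and to $\mu_p$, $\Z/p\Z$ or $\alpha_p$ in characteristic $p$.

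Some factor $F_1$ of $F\otimes_KK_1$ has degree prime to $p$ over $F$. Its valuation ring is a strict local ring of the normalization of $X\otimes R_1$, which is finite over $X$. By Lemma \ref{devissage}$(2)$, we may replace $R$ by $R_1$ and $X$ by this normalization. Taking schematic closures, we obtain a filtration of $H$ whose graded pieces are as in \S\ref{orderp}.

\emph{Step 2: induction on the length of the filtration.} Let $0\to H'\to H\to H''\to0$ be exact, the theorem being known for $H'$ and $H''$. The $H''$-torsor induced by $P$ extends to $O$. Since $H^2(O,H')=0$, this extension lifts to an $H$-torsor $Q$ over $O$. After passing to an \'etale neighbourhood of $\xi$, the torsor $Q$ is defined over $X$, and $P-Q$ is induced by an $H'$-torsor $P'$ over $X_K$. By Lemma \ref{devissage}$(1)$, applied to each $R'$, the torsor $P'$ satisfies the hypothesis of the theorem. Hence $P'$ is classical at $\xi$, and so is $P$.

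\emph{Step 3: the groups of \S\ref{orderp}.} Suppose that $P$ is not classical at $\xi$. Choose a representative $f=w/t^m$ as in Lemma \ref{reduced}, with $w$ a unit. Passing to an \'etale neighbourhood of $\xi$, we may assume the following:
\begin{itemize}
\item $X$ is integral, and $Z=(X_k)_{\rm red}$ is integral, regular and defined by $t$;
\item $w$ is a unit on $X$, and $P$ is the torsor $\psi(T)=f$ over $X_K$;
\item if $p\mid m$, then $u=1+\lambda^pf$ is a unit on $X$, and $Z[w^{1/p}]$ is regular.
\end{itemize}
For the last point, note that $w$ is not a $p$-th power in $k(Z)$. Thus $Z[w^{1/p}]$ is integral and of finite type over $k$, hence regular on a dense open subset.

Let $z$ be a closed point of $Z$. Lemma \ref{transversal} provides points $x\in X(R')$ through $z$ such that $R'$ has uniformizer $t$ and residue field $k(z)$. These rings $R'$ are strictly henselian. If $p\nmid m$, or if $w(z)$ is not a $p$-th power, then $x^*f$ is reduced, against the hypothesis.

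In the remaining case, choose $c\in\mathcal{O}_{X,z}$ with $w-c^p\in\mathfrak{m}_z$. The ring $\mathcal{O}_{Z,z}[T]/(T^p-(w-c^p))$ is regular, so the image of $w-c^p$ does not lie in $\mathfrak{m}_{Z,z}^2$. Put
$$
g=c/t^{m/p},\qquad x_1=t^m(f-\psi(g))\in\mathcal{O}_{X,z}.
$$
Then $x_1\equiv w-c^p \pmod t$, so there is a regular system of parameters $t,x_1,\dots,x_d$ at $z$. Apply Lemma \ref{transversal} to $t,x_1-t,x_2,\dots,x_d$. In the resulting ring $R'$, both $t$ and $x_1$ are uniformizers. Since $\lambda^p/t^m=(u-1)/w$ is regular, \eqref{unit} shows that $1+\lambda g$ is a unit of $R'$. By \eqref{change}, $x^*P$ has a representative with a pole of order $m-1$, which is positive and prime to $p$. By Lemma \ref{reduced}, this again contradicts the hypothesis.
\end{proof}

\section{Abelian varieties and N\'eron models}
\label{four}

\subsection{Integral homomorphisms}

Let $G$ be a finite flat group scheme over a discrete valuation ring $R$. Let $B$ be an abelian variety over $K$ with N\'eron model $\B$, and let $\theta:G_K\to B$ be a homomorphism. It is integral exactly when the closure of its graph in $G\times\B$ projects isomorphically onto $G$. N\'eron models commute with strict henselization and with completion \cite[\S7.2]{BLR}, so integrality can be checked after either operation.

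\begin{lem}
\label{connected}
Let $R$ be strictly henselian. If the restriction of $\theta$ to $G^0$ is integral, then $\theta$ is integral.
\end{lem}

\begin{proof}
A connected component $Z$ of $G$ is a $G^0$-torsor. The sheaf of $G^0$-equivariant maps $Z\to\B$ is a torsor under the smooth group $\B$, so it has a section $\sigma$. The map $\theta-\sigma:Z_K\to B$ is $G^0$-invariant, and is therefore given by a point of $B(K)=\B(R)$. Hence $\theta$ extends to $Z$.
\end{proof}

The following is Gillibert's theorem, stated for homomorphisms.

\begin{prop}
\label{gillibert}
Suppose that $\theta$ is integral, and let $z\in B^t(K)$. Then $\Delta_\theta(z)$ is logarithmic. It is classical if and only if the class of $z$ in $\Phi(B^t)$ is orthogonal to the image of $G$ in $\Phi(B)$.
\end{prop}

\begin{proof}
We may assume that $R$ is strictly henselian. The schematic image $\overline G$ of $G$ in $\B$ is a finite flat subgroup, to which \cite[Th\'eor\`eme 1.1]{Gi} applies. The torsor $\Delta_\theta(z)$ is induced from the corresponding $\overline G^D$-torsor. Since $\pi_0(G)\to\pi_0(\overline G)$ is surjective, \eqref{residue} shows that one of these torsors is classical if and only if the other is.
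\end{proof}

\subsection{The case of Jacobians}

Let $C$ be a pointed smooth projective geometrically connected curve over $K$. Let $J=\Pic^0_{C/K}$, and let $j_C:C\to J^t$ be the point defined by the universal line bundle, rigidified at the marked point. For $\theta:G_K\to J$, the torsor $\Delta_\theta(j_C)$ is the pointed torsor over $C$ classified by $\theta$. The curve $C$ has a regular proper flat model $\mathcal{C}$ over $R$ \cite[Corollary 8.3.51]{Liu}.

\begin{prop}
\label{curves}
If $\Delta_\theta(j_C)$ is logarithmic at the generic points of $\mathcal{C}_k$, then $\theta$ is integral.
\end{prop}

\begin{proof}
We may assume that $R$ is strictly henselian and, by Lemma \ref{connected}, that $G$ is connected. By Lemma \ref{local} and Proposition \ref{purity}, the torsor extends to an fppf torsor over $\mathcal{C}$. The associated line bundle on $G\times\mathcal{C}$ defines a morphism $G\to\Pic_{\mathcal{C}/R}$ extending $\theta$. The bundle is trivial along the unit section, which contains the only point of $G_k$. So the morphism factors through $\Pic^0_{\mathcal{C}/R}$. As $\mathcal{C}$ is regular and has a section, Raynaud's theorem identifies this functor with the identity component of the N\'eron model of $J$ \cite[\S9.5, Theorem 4]{BLR}.
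\end{proof}

\subsection{The criterion and the monodromy pairing}

We return to the notation of \S\ref{setting}. For $h:A\to B$ and a point $z$ of $B^t$, the definitions give
\begin{equation}
\label{functorial}
\Delta_{h\circ\iota}(z)=\Delta_\iota(h^t(z)).
\end{equation}
A pointed morphism $f:C\to A^t$ induces $h=f^*:A\to J$, and then $f=h^t\circ j_C$. We may assume that $\Sigma$ is nonempty and that $A\neq0$. By Bertini's theorem \cite{AK}, any finite set of closed points of $A^t$ with separable residue fields lies on a smooth geometrically connected curve through the origin, which is a complete intersection of ample divisors.

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
$(b)\Rightarrow(a)$. Take for $X$ the spectrum of the valuation ring of the given place.

$(a)\Rightarrow(b)$. Let $y\in A^t(X_U)$, and let $\xi$ be a generic point of $X\setminus X_U$. By flatness, $\xi$ lies over some $s\in\Sigma$. Its local ring is a local ring of a flat $\mathcal{O}_{S,s}$-scheme of finite type, with smooth generic fibre on which $y$ is defined. By Theorem \ref{test}, $\Delta_\iota(y)$ is logarithmic at $\xi$. Proposition \ref{logext} then gives the extension $\Delta(y)$. It is unique, hence additive in $y$.

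$(a)\Rightarrow(c)$. Let $J$ be the Jacobian of $C$, let $h:A\to J$, and let $s\in\Sigma$. By \eqref{functorial}, the torsor $\Delta_{h\circ\iota}(j_C)$ satisfies the hypothesis of Theorem \ref{test} on a regular proper model of $C$ over $\mathcal{O}_{S,s}$. By Proposition \ref{curves}, $h\circ\iota$ is integral at $s$.

$(c)\Rightarrow(a)$. Choose a curve $C\subseteq A^t$ as above through the image of $y$, and let $h:A\to J$ be the induced map. Then $y=h^t(z)$ with $z\in J^t(K')$. The homomorphism $h\circ\iota$ is integral, and by the N\'eron mapping property it remains so over $K'$. We conclude by \eqref{functorial} and Proposition \ref{gillibert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Each element of each $\Phi_s(A^t)$ is represented by a point that is separable over $K$. A curve through these finitely many points gives a homomorphism $h$ with the required properties.

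Now let $h:A\to B$ be any such homomorphism. By Propositions \ref{purity} and \ref{logext}, $\Delta(y)$ is an fppf torsor if and only if $\Delta_\iota(y)$ is classical at each $s\in\Sigma$. We may therefore assume that $S$ is a strictly henselian trait.

Apply $(b)$ to the N\'eron model $X$ of $A^t$ and to the identity point of $A^t(X_K)$. We obtain a log flat torsor on $X$ whose pull-back by $y\in X(S)$ is $\Delta(y)$. Its image under $\nu$ is locally constant on $X_k$. Hence $\nu(\Delta(y))$ depends only on the class of $y$ in $\Phi_s(A^t)$. If $z\in B^t(K)$ represents any lift of this class, we may thus replace $y$ by $h^t(z)$. The assertion follows from \eqref{functorial} and Proposition \ref{gillibert}.
\end{proof}

\subsection{Finitely many curves suffice}

Let $\mathcal{H}$ be the collection of homomorphisms from $A$ to finite products of Jacobians over $K$ which are closed immersions. Write $h\preceq h'$ if $h$ is obtained from $h'$ by projecting onto some of the factors. This makes $\mathcal{H}$ directed.

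It is also nonempty. Indeed, let $h$ be induced by a smooth complete intersection curve $C\subseteq A^t$ through the origin, and let $N$ be a finite subgroup of $\ker h$. The inverse image $C'$ of $C$ in $(A/N)^t$ is a trivial $N^D$-torsor over $C$. It is also a complete intersection of ample divisors in an abelian variety. The inverse of an ample line bundle has no cohomology below the top degree, so the Koszul complex gives $H^0(C',\mathcal{O})=K$. Thus $N=0$, and $h\in\mathcal{H}$.

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
Since $\Sigma$ is finite and $\mathcal{H}$ is directed, it suffices to treat one $s\in\Sigma$. We keep $\mathcal{H}$ fixed and work over $R=\mathcal{O}^{\rm sh}_{S,s}$. By Lemma \ref{connected}, only connected groups $G$ need be considered, and we may assume that the residue characteristic is $p>0$.

For $h:A\to J$ in $\mathcal{H}$, let $\N_r(h)$ be the identity component of the closure of $A[p^r]$ in the N\'eron model of $J$. The closure is flat, separated and quasi-finite, so $\N_r(h)$ is finite and flat. If $G$ is connected and $\theta$ is a homomorphism from its generic fibre to $A[p^r]$, then $h\circ\theta$ is integral if and only if $\theta$ extends to $G\to\N_r(h)$.

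We claim that, for fixed $r$ and $h$ large enough,
\begin{equation}
\label{stable}
\N_r(h')\longrightarrow\N_r(h)\ \text{ is an isomorphism for all }h'\succeq h.
\end{equation}
The generic fibres decrease with $h$, so they are eventually equal to some $N$. Let $\N'(h)\subseteq\N_r(h)$ be the closure of the identity component of $N$, and let $\N''(h)$ be the quotient. The algebras of these two groups are orders which increase with $h$. The first is contained in the algebra of the closure of the same infinitesimal group in the N\'eron model of $A$, which is finite over $R$. The second is contained in the maximal order of an \'etale algebra. Both therefore stabilize. This proves \eqref{stable}, and with it the first assertion of $(iii)$.

Assume now that $K$ has characteristic $0$. Define $\N_r$ like $\N_r(h)$, using the N\'eron model of $A$ itself. We use an argument of Tate \cite[proof of Proposition 12]{Ta}. Multiplication by $p$ induces maps
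$$
\N_{r+2}/\N_{r+1}\longrightarrow\N_{r+1}/\N_r
$$
which are generically injective, hence generically bijective for large $r$. The corresponding algebras then form an increasing sequence of orders in an \'etale algebra. So there is $b$ such that these maps are isomorphisms for $r\geq b$. It follows that
\begin{equation}
\label{tate}
p^a:\N_{r+a}/\N_{b+a}\xrightarrow{\ \sim\ }\N_r/\N_b\qquad(r\geq b,\ a\geq0).
\end{equation}

Fix $h_0\in\mathcal{H}$. By Poincar\'e reducibility, multiplication on $A$ by some integer $p^am$, with $p\nmid m$, factors through $h_0$. Choose $h\succeq h_0$ satisfying \eqref{stable} for $r=a+b$. Let $G$ be connected with $h\circ\iota$ integral, and let $h'\succeq h$. We must show that $h'\circ\iota$ is integral.

Since $m$ is invertible on $G$, the map $p^a\iota$ extends to $G\to\N_r$ for some $r\geq b$. Let $G'$ be the fibre product of
$$
G\xrightarrow{\ p^a\iota\ }\N_r/\N_b\xleftarrow{\ p^a\ }\N_{r+a}.
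$$
By \eqref{tate}, $G'$ is an extension of $G$ by $\N_{a+b}$, so it is finite, flat and connected. On its generic fibre put $\theta(g,x)=\iota(g)-x$. This homomorphism is killed by $p^{a+b}$, and $h\circ\theta$ is integral. By \eqref{stable}, $h'\circ\theta$ is integral. Since $(g,x)\mapsto x$ is integral, so is $(g,x)\mapsto h'(\iota(g))$. Its extension to $G'$ kills the flat subgroup $\N_{a+b}$, and therefore factors through $G$.
\end{proof}

\begin{rmk}
In positive characteristic we do not know whether $h$ can be chosen independently of $n$.
\end{rmk}

\subsection{Return to the N\'eron model}

\begin{prop}
\label{semistable}
Let $S=\Spec R$, with $R$ complete and strictly henselian. If $A$ is semistable and $(a)$ holds, then $\iota$ is integral.
\end{prop}

\begin{proof}
We may assume that $G$ is connected, so that all the torsors in $(a)$ are classical. Let $n$ kill $G$. Up to sign, $\Delta_\iota$ is the composite of the Kummer map for multiplication by $n$ with the map induced by $\iota^D:A^t[n]\to G^D_K$.

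We recall the uniformization of $A$ and $A^t$ (\cite[expos\'e IX]{SGA7}, \cite[Chapters II, III]{FC}). There are extensions over $R$
$$
0\to T\to E\to\B\to0,\qquad 0\to T'\to E'\to\B^t\to0
$$
of dual abelian schemes by split tori, and rigid analytic homomorphisms $E_K\to A$ and $E'_K\to A^t$. They identify $E[n]$ and $E'[n]$ with finite flat subgroups of the N\'eron models. Under the Weil pairing, the orthogonal of $T'[n]_K$ is $E[n]_K$. The pairing of $E[n]_K$ with $E'[n]_K$ is induced by the Weil pairing of $\B$.

We first show that $\iota^D$ kills $T'[n]_K$. Otherwise there is a cocharacter $\chi$ of $T'$ such that $\iota^D\circ\chi:\mu_n\to G_K^D$ has image $\mu_m$ with $m>1$. The torsor attached to the point $\chi(\pi)$ is induced by the class of $\pi^{\pm1}$ in $H^1(K,\mu_m)$. By Lemma \ref{devissage}$(1)$, this class extends to a torsor under the closure $H_1$ of $\mu_m$ in $G^D$. The isomorphism $H_{1,K}\simeq\mu_m$ extends to $H_1\to\mu_m$, because $H_1^D(R)=H_1^D(K)$. Hence $\pi\in R^*K^{*m}$, which is absurd.

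Thus $\iota$ factors through $E[n]_K$. Let $\bar\iota:G_K\to\B_K$ be its projection. For $K'/K$ finite and separable, any $z\in\B^t(K')$ lifts to $E'(K')$. If $y\in A^t(K')$ is the image of a lift, the compatibility of the pairings gives $\Delta_{\bar\iota}(z)=\pm\Delta_\iota(y)$, which is classical. By Theorem \ref{test} and Proposition \ref{purity}, the torsor $\Delta_{\bar\iota}(\mathrm{id})$ over $\B^t_K$ extends to an fppf torsor over $\B^t$. As in Proposition \ref{curves}, we obtain an extension $G\to\Pic^0_{\B^t/R}=\B$ of $\bar\iota$.

Finally, the pull-back of $E$ to $G$ is an extension of $G$ by $T$, and $\iota$ splits it over $K$. Its splittings form a torsor under the finite group $\underline{\Hom}(G,T)$, so this splitting extends to $R$. Hence $\iota$ extends to $G\to E[n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neron}$(i)$]
By Lemma \ref{connected}, it is enough to show that $m\iota$ is integral on $G^0$ over $R=\mathcal{O}^{\rm sh}_{S,s}$, for some $m$ prime to $p$. In case $(2)$, multiplication by such an $m$ factors through a product of Jacobians, and $(c)$ applies.

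Consider case $(1)$, and replace $S$ by $\Spec R$. We check that $(a)$ persists over the completion of $R$. A finite separable extension of $\widehat K$ is the completion of a finite separable extension $K_1$ of $K$. By $(b)$, the torsor $\Delta_\iota(\mathrm{id})$ extends to a log flat torsor on the N\'eron model of $A^t_{K_1}$. Every point of $A^t(\widehat K_1)$ is an integral point of that model, so its torsor is logarithmic.

We may thus assume that $R$ is complete. Let $L/K$ be an extension of degree $m$ prime to $p$ over which $A$ is semistable. By Proposition \ref{semistable}, $\iota_L$ is integral. N\'eron models commute with Weil restriction \cite[\S7.6]{BLR}, so $G_K\to\mathrm{Res}_{L/K}A_L$ is integral. Its composite with the trace to $A$ is $m\iota$.

Lastly, suppose that $p>2\dim A+1$. Choose a prime $\ell\geq3$ which is a primitive root modulo $p$. Then $A$ is semistable over $K(A[\ell])$ \cite[expos\'e IX, 4.7]{SGA7}, and $\mathrm{GL}_{2\dim A}(\mathbb{F}_\ell)$ has order prime to $p$. So we are in case $(1)$.
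\end{proof}

\subsection{A wildly ramified example}

We prove Theorem \ref{neron}$(ii)$ by twisting an abelian variety by a Galois lattice, as in \cite{MRS}. The lattice is coflasque but not flasque, in the terminology of \cite{CTS}.

Let $L=\Q(\zeta_{p^2},p^{1/p})$, with Galois group $\Gamma$ over $\Q$, and let $\Gamma_0\simeq(\Z/p\Z)^2$ be its Galois group over $\Q(\zeta_p)$. Each subextension of $L/\Q(\zeta_p)$ of degree $p$ is either $\Q(\zeta_{p^2})$, or generated by a $p$-th root of an element of valuation $p-1$ at the prime above $p$. So $L$ is totally ramified at $p$. It is unramified at the other primes.

Define a lattice $N_0$ by an exact sequence
$$
0\to N_0\to\Z[\Gamma_0]^2\to\Z[\Gamma_0]\to\Z\to0.
$$
For $\Gamma'\subseteq\Gamma_0$, we have $H^1(\Gamma',N_0)=\widehat H^{-1}(\Gamma',\Z)=0$. The torsion subgroup of the coinvariants of $N_0$ is
$$
\widehat H^{-1}(\Gamma_0,N_0)=H_2(\Gamma_0,\Z)=\Z/p\Z.
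$$
Put $N=\mathrm{Ind}_{\Gamma_0}^\Gamma N_0$. By Mackey's formula and Shapiro's lemma,
\begin{equation}
\label{coflasque}
H^1(\Gamma',N)=0\quad\text{for all }\Gamma'\subseteq\Gamma,
\end{equation}
and $N_\Gamma$ has torsion subgroup $\Z/p\Z$. Choose a homomorphism $w:N_\Gamma\to\Z/p\Z$ which is nonzero on this subgroup.

Let $q\equiv1\pmod{12p}$ be a prime, and let $B=J_0(q)$, an abelian scheme over $\Z[1/q]$. The Shimura subgroup provides a closed immersion $j:\mu_p\to B$ over $\Z[1/q]$ \cite[Chapter II, \S11]{Ma}. Over $U=\Spec\Z[1/pq]$, put
$$
A=\underline{\Hom}(N,B),\qquad A^t=B^t\otimes N,\qquad \iota(x)=\bigl(n\mapsto j(x^{w(n)})\bigr).
$$
Then $\iota:\mu_p\to A$ is a closed immersion. It is integral at $q$, where $\mu_p$ is \'etale. At $p$ we may work over $R=W(\overline{\mathbb{F}}_p)$, with fraction field $K$ and residue field $k$.

For a smooth commutative $R$-group $\mathcal{M}$ of finite type, put
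$$
Y(\mathcal{M})=\varprojlim_r\Hom(\mu_{p^r},\mathcal{M}).
$$
By rigidity \cite[expos\'e IX, \S3]{SGA3}, these groups of homomorphisms can be computed over $k$, and they do not change under finite extension of $R$. Over $k$, the group $\mathcal{M}_k^0$ is an extension of a semi-abelian variety by a unipotent group, and the latter contributes neither homomorphisms from nor extensions of $\mu_{p^r}$. Hence $Y(\mathcal{M})$ is a finite free $\Z_p$-module, and $Y(\mathcal{M})/p=\Hom(\mu_p,\mathcal{M})$.

\begin{proof}[Proof of Theorem \ref{neron}$(ii)$]
We first show that $\Delta_\iota(y)$ is trivial for every finite $K'/K$ and every $y\in A^t(K')$. This means that the $\Z/p\Z$-torsors in $(a)$ are unramified above $p$, so that $(a)$ holds.

Lift $j$ to $Y(B_R)$. Dually, we obtain a tower of \'etale isogenies $B_r\to B^t$ over $R$ with kernels $\Z/p^r\Z$. Let $L'=LK'$ and $\Gamma'=\mathrm{Gal}(L'/K')\subseteq\Gamma$. The valuation ring of $L'$ is strictly henselian, so all maps in the tower are surjective on $L'$-points. This gives an exact sequence of $\Gamma'$-modules
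$$
0\to\Z_p\otimes N\to\bigl(\varprojlim_r B_r(L')\bigr)\otimes N\to A^t(L')\to0.
$$
By \eqref{coflasque}, $y$ lifts to an invariant element, and in particular to $(B_1\otimes N)(K')$. But $\Delta_\iota(y)$ is, up to sign, induced through $w$ by the fibre of $B_1\otimes N\to A^t$ over $y$. It is therefore trivial.

Suppose now that $\iota$ extends to the N\'eron model $\A$ over $R$, and lift it to $Y(\A)$. Over the valuation ring of $LK$, the group $\A$ maps to the abelian scheme $\underline{\Hom}(N,B)$. Our lift thus gives an element of $\Hom(N,Y(B_R))$ which is invariant under $\mathrm{Gal}(LK/K)=\Gamma$. This group acts trivially on $Y(B_R)$. We obtain a homomorphism $N_\Gamma\to Y(B_R)$ whose reduction modulo $p$ is $n\mapsto w(n)j$. It kills the torsion of $N_\Gamma$, because $Y(B_R)$ is free. This contradicts the choice of $w$.

Finally, for odd $p$ the only finite flat model of $\mu_p$ over $\Z_p$ is $\mu_p$ itself \cite{OT}. If the closure of $\iota(\mu_p)$ were finite, $\iota$ would thus be integral.
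\end{proof}

\begin{rmk}
For $p=2$ the example has $L=\Q(\zeta_8)$. For every $p$, its wild inertia group is $(\Z/p\Z)^2$. We have not decided whether an example exists with cyclic wild inertia.
\end{rmk}

\subsection{Log finite groups}

We end with the variant announced in the introduction. Its hypothesis is modelled on the $n$-torsion of a log abelian variety over a trait, where the diagonalizable subgroup is the $n$-torsion of the toric part.

\begin{prop}
\label{loggroups}
Let $H$ be a log finite group over $S$, and let $\iota:H_U^D\to A$ be a homomorphism. Assume that, over each $\mathcal{O}^{\rm sh}_{S,s}$ with $s\in\Sigma$, the group $H$ is an extension of the dual of a finite flat group scheme $G_s$ by a finite diagonalizable group. Then conditions $(a)$ and $(b)$, with $H$ in place of $G^D$, are equivalent. They hold if and only if, for every $s\in\Sigma$, the restriction of $\iota$ to the generic fibre of $G_s$ satisfies $(c)$ over $\mathcal{O}^{\rm sh}_{S,s}$.
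\end{prop}

\begin{proof}
By Lemma \ref{local}, at a discrete valuation ring dominating $\mathcal{O}^{\rm sh}_{S,s}$, an $H$-torsor is logarithmic if and only if the induced $G_s^D$-torsor is. So Theorem \ref{test} holds for $H$, and the equivalence of $(a)$ and $(b)$ follows from Proposition \ref{logext} as before. For the same reason, $(a)$ for $H$ is equivalent to $(a)$ for all the groups $G_s$, to which Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CS} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

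\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II} (SGA 3), Lecture Notes in Math. 152.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Gi} J. Gillibert, \emph{Cohomologie log plate, actions mod\'er\'ees et structures galoisiennes}, arXiv:0905.1902.

\bibitem{GZ} J. Gillibert and H. Zhao, \emph{Tame stacks and log flat torsors}, arXiv:1203.6870.

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7), Lecture Notes in Math. 288.

\bibitem{KKN} T. Kajiwara, K. Kato and C. Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. 189 (2008).

\bibitem{Ka} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie. II}, arXiv:1905.10678.

\bibitem{KS} M. Kerz and A. Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. 346 (2010).

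\bibitem{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{MRS} B. Mazur, K. Rubin and A. Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra 314 (2007).

\bibitem{Me1} S. Mehidi, \emph{Extending torsors over regular models of curves}, arXiv:2012.08896.

\bibitem{Me2} S. Mehidi, \emph{Extending torsors under quasi-finite flat group schemes}, arXiv:2211.16067.

\bibitem{Me3} S. Mehidi, \emph{Log purity, torsors on root stacks and log Nori fundamental group}, arXiv:2603.23697.

\bibitem{MP} S. Mehidi and T. Poiret, \emph{Moduli of finite flat torsors over nodal curves}, arXiv:2407.10924.

\bibitem{MB} L. Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris 300 (1985).

\bibitem{Ta} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields, Springer, 1967.

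\bibitem{OT} J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).

\bibitem{Wa} W. Waterhouse, \emph{Principal homogeneous spaces and group scheme extensions}, Trans. Amer. Math. Soc. 153 (1971).

\bibitem{WW} W. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra 66 (1980).

\bibitem{Z1} H. Zhao, \emph{Extending finite subgroup schemes of semi-stable abelian varieties via log abelian varieties}, arXiv:1909.01038.

\bibitem{Z2} H. Zhao, \emph{Comparison of Kummer logarithmic topologies with classical topologies II}, arXiv:2108.03540.

\end{thebibliography}

\end{document}
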